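\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\prob}[3]{\begin{trivlist}\item[]
    #1\\
    \textbf{Input:} #2\\
    \textbf{Output:} #3
\end{trivlist}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\perf}{pm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Complexity Dichotomies\\ for the Greedoid Tutte Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knapp and Noble found the rational points at which it is $\#$P-hard to evaluate the Tutte polynomial of a rooted graph, a rooted digraph or a binary greedoid. We give short proofs of all three classifications. Rooted graphs need only one interpolation argument, and the other two classes each need one identity. The binary case also requires Vertigan's theorem that counting the bases of a represented matroid is $\#$P-complete. In an appendix we prove this for every field, by attaching signs to the bases so that only those coming from perfect matchings survive.
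\end{abstract}

\section{Introduction}

The Tutte polynomial~\cite{Tutte54} gathers many of the counting problems of graph theory into a single function of two variables. For a set $A$ of edges of a graph, write $\rk(A)$ for the size of a largest forest contained in $A$.

\begin{definition}
The \emph{Tutte polynomial} of a graph $K=(V,E)$ is
\[ T(K;x,y)=\sum_{A\subseteq E}(x-1)^{\rk(E)-\rk(A)}(y-1)^{|A|-\rk(A)}.\]
\end{definition}

If $K$ is connected, for instance, then $T(K;1,1)$ counts its spanning trees and $T(K;1,2)$ its connected spanning subgraphs. The first number is a determinant, while the second is $\#$P-hard to compute. Jaeger, Vertigan and Welsh~\cite{JVW} decided for every point of the plane which kind of behaviour occurs, and Vertigan and Welsh~\cite{VW} did the same for bipartite planar graphs (see also~\cite{Vertigan}). For $\alpha\neq0$, denote the hyperbola $(x-1)(y-1)=\alpha$ by $H_\alpha$.

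\begin{theorem}[Vertigan, Welsh]\label{thm:VW}
Fix a rational point $(a,b)$ outside $H_1\cup H_2\cup\{(1,1),(-1,-1)\}$. Then computing $T(K;a,b)$ for a bipartite planar graph $K$ is $\#$P-hard.
\end{theorem}

Results of this kind are surveyed in~\cite{KM}. They have been sought for many related polynomials, such as the interlace polynomial~\cite{BH,Whistler}. Knapp and Noble~\cite{KN} obtained three for the Tutte polynomial of a greedoid, which is due to Gordon and McMahon~\cite{GM89}. Their proofs, the only earlier ones we know, follow the plan of~\cite{JVW}: replace each element by parallel copies, interpolate along $H_\alpha$, and find a hard point on each curve. This leaves several lines and points that need arguments of their own, and the analysis is carried out for each of the three classes. We reprove their theorems in full, without interpolating along any hyperbola.

The paper is arranged as follows. Sections~\ref{sec:prelim} and~\ref{sec:tutte} contain the definitions, and Section~\ref{sec:constr} gives one construction for each class. Section~\ref{sec:graphs} treats rooted graphs. In the next three statements $(a,b)$ is a fixed rational point.

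\begin{theorem}[Knapp, Noble]\label{thm:graphs}
If $(a,b)\in H_1\cup\{(1,1)\}$, then $T(G;a,b)$ is computable in polynomial time for all rooted graphs $G$. Otherwise computing it is $\#$P-hard, even when $G$ is connected, planar and bipartite.
\end{theorem}

The idea is that an even cycle hung from a vertex detects whether that vertex is reached from the root. One family of cycles works at every point off $H_1$ with $a\neq1$ and $b\ne0$, and on those two lines a pendant edge is enough. Section~\ref{sec:digraphs} treats digraphs.

\begin{theorem}[Knapp, Noble]\label{thm:digraphs}
If $(a,b)\in H_1\cup\{(1,1)\}$ or $b=0$, then $T(D;a,b)$ is computable in polynomial time for all rooted digraphs $D$. Otherwise computing it is $\#$P-hard, even when $D$ is root-connected.
\end{theorem}

Here hardness is a corollary of Theorem~\ref{thm:graphs}, because replacing every edge by two opposite directed edges just multiplies the polynomial by a power of $y$. Section~\ref{sec:binary} treats binary greedoids.

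\begin{theorem}[Knapp, Noble]\label{thm:binary}
If $(a,b)\in H_1$, then $T(M;a,b)$ is computable in polynomial time for all binary matrices $M$. Otherwise computing it is $\#$P-hard.
\end{theorem}

Two evaluations at $(a,b)$ give one at $(1,b)$, so the real content of this theorem lies at $(1,1)$, where it is Vertigan's theorem on counting bases. The proof of the latter in~\cite{KN} classifies the bases of a sequence of matroids by labelled, partially directed subgraphs. In Appendix~\ref{sec:bases} we replace that classification by a cancellation among four vectors.

No result of~\cite{KN} is assumed. We quote only the Matrix--Tree Theorem and three hardness results for unrooted graphs: the line $x=1$ of Theorem~\ref{thm:VW} and the two parts of Theorem~\ref{thm:sources}. All of these are quoted in~\cite{KN} too. We do not need the further results of Provan and Ball~\cite{PB} and of Gordon and McMahon~\cite{GM01} that are used there.

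\section{Preliminaries}\label{sec:prelim}

\subsection{Rooted graphs and digraphs}
Loops and parallel edges are permitted. A graph or digraph is \emph{rooted} if one vertex $r$ has been named as its root. For a set $A$ of edges, let $R(A)$ be the set of vertices that can be reached from $r$ along edges of $A$, respecting directions in a digraph. A rooted digraph $(V,E,r)$ is \emph{root-connected} if $R(E)=V$.

\subsection{Greedoids}
A \emph{greedoid} $\Gamma$ on a finite set $E$ is a family of \emph{feasible} subsets of $E$, including $\emptyset$, such that the smaller of two feasible sets of different sizes can always be extended to a feasible set by one new element of the larger; see~\cite{KLS}. The \emph{rank} $\rho(A)$ is the size of a largest feasible subset of $A$. We write $\rho(\Gamma)$ for $\rho(E)$ and call $A$ \emph{spanning} if $\rho(A)=\rho(\Gamma)$. We need only the following examples and their rank functions.

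In a rooted graph the feasible sets are the edge sets of the subtrees containing $r$. In a rooted digraph they are the edge sets of those subtrees containing $r$ that are directed away from $r$. In both cases
\[\rho(A)=|R(A)|-1.\]
In the \emph{binary greedoid} of a matrix $M$ over $\mathrm{GF}(2)$, a set of $k$ columns is feasible if it meets the first $k$ rows in a non-singular matrix. So $\rho(A)$ is the largest $k$ for which the first $k$ rows, restricted to the columns in $A$, are linearly independent. We use the same symbol for a rooted graph, rooted digraph or matrix and for its greedoid.

\subsection{Complexity}
All reductions are polynomial time Turing reductions, and $\pi\propto_T\pi'$ means that $\pi$ reduces to $\pi'$. Recall that Lagrange interpolation recovers a rational polynomial of degree at most $d$ from its values at $d+1$ distinct rationals, in time polynomial in the length of these data.

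\begin{theorem}\label{thm:sources}
The following problems are $\#$P-hard.
\begin{enumerate}
\item \textup{(Jerrum~\cite{Jerrum})} Counting the subtrees of a planar graph, that is, the subgraphs of any size that are trees.
\item \textup{(Valiant~\cite{Valiant})} Counting the perfect matchings of a simple graph.
\end{enumerate}
\end{theorem}

\section{The Tutte Polynomial of a Greedoid}\label{sec:tutte}

For a greedoid $\Gamma$ on $E$, set
\[ T(\Gamma;x,y)=\sum_{A\subseteq E}w(A),\qquad w(A)=(x-1)^{\rho(\Gamma)-\rho(A)}(y-1)^{|A|-\rho(A)},\]
where $0^0=1$. We call $w(A)$ the \emph{weight} of $A$, and often shorten $T(\Gamma;x,y)$ to $T(\Gamma)$. Throughout the paper we write
\[ \alpha=(x-1)(y-1),\qquad \lambda=(x-1)y,\qquad\text{so that}\quad x-\lambda=1-\alpha .\]
If $y\neq1$, then
\begin{equation}\label{eq:alpha}
T(\Gamma)=(y-1)^{-\rho(\Gamma)}\sum_{A\subseteq E}\alpha^{\rho(\Gamma)-\rho(A)}(y-1)^{|A|}.
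\end{equation}
On $H_1$ this equals $(y-1)^{-\rho(\Gamma)}y^{|E|}$. The rank is easily computed in our three classes, so every point of $H_1$ is easy for each of them.

On the line $x=1$ only the spanning sets contribute, and their weights do not involve $x$. Thus
\begin{equation}\label{eq:span}
T(\Gamma;1,y)=\sum_{A\text{ spanning}}(y-1)^{|A|-\rho(\Gamma)}=\sum_{A\text{ spanning}}w(A).
\end{equation}

Let $\mathcal G$ be the class of connected, planar, bipartite rooted graphs, $\mathcal D$ the class of root-connected digraphs and $\mathcal B$ the class of binary matrices. For each of these classes $\mathcal C$ we study the following problem.
\prob{$\pi[\mathcal C,a,b]$}{A member $\Gamma$ of $\mathcal C$.}{$T(\Gamma;a,b)$.}

\begin{proposition}\label{prop:x=1}
For rational $b\neq1$, both $\pi[\mathcal G,1,b]$ and $\pi[\mathcal B,1,b]$ are $\#$P-hard.
\end{proposition}
\begin{proof}
The Tutte polynomial of a graph is multiplicative over components, so in Theorem~\ref{thm:VW} we may take $K$ to be connected. Let $G$ be $K$ with any root, and let $M$ be the binary vertex--edge incidence matrix of $K$ with one row removed. Both greedoids have rank $|V(K)|-1$, and in both the spanning sets are the edge sets of the connected spanning subgraphs of $K$. Hence $T(G;1,b)=T(M;1,b)=T(K;1,b)$.
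\end{proof}

\section{Greedoid Constructions}\label{sec:constr}

Our first construction is the attachment of~\cite{KN}, except that the number of copies may vary from vertex to vertex. Let $G=(V,E,r)$ and $H$ be connected rooted graphs, let $c:V\to\mathbb Z_{\geq0}$, and write $c(S)=\sum_{v\in S}c(v)$. Form $G\sim_c H$ by gluing $c(v)$ new copies of $H$ by their roots to each vertex $v$. The root remains $r$.

\begin{lemma}\label{lem:attach}
With $U(H)=(x-1)^{\rho(H)}y^{|E(H)|}$ and weights taken in $G$,
\[ T(G\sim_c H)=\sum_{A\subseteq E}w(A)\,T(H)^{c(R(A))}\,U(H)^{c(V-R(A))}.\]
\end{lemma}
\begin{proof}
Fix the set $A$ of edges chosen in $G$, and sum over the set $B$ of edges chosen in a copy of $H$ at $v$. The copy adds $\rho(H)$ to the rank of the whole graph. If $v\in R(A)$, then $B$ adds its rank in $H$ to the rank of the chosen set, so the copy contributes the factor $T(H)$. Otherwise $B$ adds nothing to the rank, and the factor is $\sum_B(x-1)^{\rho(H)}(y-1)^{|B|}=U(H)$.
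\end{proof}

For the second construction, let $\overleftrightarrow{G}$ be the rooted digraph obtained from $G$ by replacing each edge with two opposite directed edges. Knapp and Noble use it on the line $y=1$ only. It works everywhere because of a fact familiar in network reliability and percolation; see Ball~\cite{Ball}, McDiarmid~\cite{McDiarmid}, and Guo and Jerrum~\cite{GJ}. The search argument below is the standard proof of that fact.

\begin{lemma}\label{lem:double}
For every rooted graph $G=(V,E,r)$, we have $T(\overleftrightarrow{G})=y^{|E|}\,T(G)$.
\end{lemma}
\begin{proof}
Both sides are polynomials, so we may assume that $y>1$. If each element of a greedoid $\Gamma$ with $m$ elements is put into $A$ independently with probability $p=1-1/y$, then~\eqref{eq:alpha} reads
\[T(\Gamma)=y^{m}(y-1)^{-\rho(\Gamma)}\,\mathbb E\big[\alpha^{\rho(\Gamma)-\rho(A)}\big].\]
As $\overleftrightarrow{G}$ has the same rank as $G$ and twice as many edges, it is enough to show that $R(A)$ has the same distribution in both.

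Start with $S=\{r\}$. While $G$ has an untested edge $uv$ with $u\in S$ and $v\notin S$, test the first such edge in some fixed order. In $G$ the test asks whether $uv\in A$, and in $\overleftrightarrow{G}$ it asks whether the copy directed from $u$ to $v$ is in $A$. If the answer is yes, add $v$ to $S$. Since $S$ only grows, every edge leaving the final set $S$ was tested from its end in $S$, and failed. So in both settings the process ends with $S=R(A)$. In both, each test succeeds with probability $p$ independently of the earlier ones, so the distributions agree.
\end{proof}

The third construction takes a binary matrix $M$ to
$M^+=\left(\begin{smallmatrix}M&0\\0&1\end{smallmatrix}\right)$,
which has one more row and one more column. This is the smallest case of the full rank attachment of~\cite{KN}, which is applied there on the lines $y=0$ and $y=-1$.

\begin{lemma}\label{lem:plus}
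If the rows of $M$ are linearly independent, then
\[T(M^+)=\lambda\,T(M)+(1-\alpha)\,T(M;1,y).\]
\end{lemma}
\begin{proof}
We have $\rho(M^+)=\rho(M)+1$, and the new column $f$ raises the rank of a set $A$ of old columns exactly when $A$ is spanning in $M$. So the weights in $M^+$ of $A$ and $A\cup\{f\}$ add up to $x\,w(A)$ if $A$ is spanning, and to $\lambda\,w(A)$ if it is not. Now use~\eqref{eq:span} and $x-\lambda=1-\alpha$.
\end{proof}

\section{Rooted Graphs}\label{sec:graphs}

We start with the easy points of Theorem~\ref{thm:graphs}. The curve $H_1$ was dealt with in Section~\ref{sec:tutte}. At $(1,1)$ we are counting the spanning trees of the component containing $r$, and the Matrix--Tree Theorem expresses this number as a minor of the Laplacian matrix.

For the hard points, we show that an oracle at one point lets us sort the sets $A$ by the vertices that they reach.

\begin{proposition}\label{prop:interp}
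Fix a rational point $(x,y)=(a,b)$ with $\alpha\neq1$ and $\lambda\neq0$. Given $G=(V,E,r)$ in $\mathcal G$, a function $c:V\to\mathbb Z_{\geq0}$ and an oracle for $\pi[\mathcal G,a,b]$, we can compute the polynomial
\[P(z)=\sum_{A\subseteq E}w(A)\,z^{c(R(A))}\]
in time polynomial in $|E|+c(V)$.
\end{proposition}
\begin{proof}
Let $C_\ell$ be the rooted cycle of length $\ell$. Its spanning sets have total weight $b-1+\ell$. For any other set, the unreached vertices form a path with $j\geq1$ vertices, in one of $\ell-j$ positions. The $j-1$ edges of this path may be chosen freely, the two edges leaving it are absent, and all other edges are present. Therefore
\[T(C_\ell)=b-1+\ell+(a-1)\sum_{j=1}^{\ell-1}(\ell-j)\lambda^{j-1},\]
and so
\[T(C_{\ell+1})-\lambda T(C_\ell)=b+a\ell-\lambda(b-1+\ell)=(1-\alpha)(\ell+b).\]
We have $U(C_\ell)=b\lambda^{\ell-1}\neq0$. Put $t_\ell=T(C_\ell)/U(C_\ell)$. Then $t_{\ell+1}-t_\ell=(1-\alpha)(\ell+b)/(b\lambda^\ell)$, whence
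\[t_{\ell+2}-t_\ell=\frac{1-\alpha}{b\lambda^{\ell+1}}\,\big((\lambda+1)(\ell+b)+1\big).\]
For even $\ell$ the fraction is non-zero and its sign does not depend on $\ell$. The other factor is a non-zero polynomial in $\ell$. So there is an even $\ell_0$, depending only on $(a,b)$, such that $t_{\ell_0},t_{\ell_0+2},\ldots$ is strictly monotone.

For even $\ell$ the graph $G\sim_c C_\ell$ is in $\mathcal G$, and Lemma~\ref{lem:attach} gives
\[T(G\sim_c C_\ell)=U(C_\ell)^{c(V)}P(t_\ell).\]
Calling the oracle for $\ell=\ell_0,\ell_0+2,\ldots,\ell_0+2c(V)$ yields $P$ at $c(V)+1$ distinct points. All the graphs and numbers involved have polynomial size, and $\deg P\leq c(V)$, so we can interpolate.
\end{proof}

In the following proof, the pendant edges and the final sum over roots are taken from~\cite{KN}.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Let $(x,y)=(a,b)$ lie outside $H_1\cup\{(1,1)\}$.

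Suppose that $b\neq1$. By Proposition~\ref{prop:x=1} it suffices to compute $T(G;1,b)$, for $G\in\mathcal G$, from an oracle for $\pi[\mathcal G,a,b]$. Take $c(v)=1$ for all $v$. If $\lambda\neq0$, then by~\eqref{eq:span} we want the coefficient of $z^{|V|}$ in $P$, which Proposition~\ref{prop:interp} supplies. If $\lambda=0$, then a single edge $K_2$ has $U(K_2)=\lambda=0$ and $T(K_2)=a=1-\alpha\neq0$. So Lemma~\ref{lem:attach} gives $T(G\sim_c K_2;a,b)=a^{|V|}\,T(G;1,b)$, and one call is enough.

Now suppose that $b=1$. Then $\lambda=a-1\neq0$, and only feasible sets have non-zero weight. By Theorem~\ref{thm:sources} it suffices to count the subtrees of a planar graph $K$, which we may take to be connected and loopless, with $n$ vertices. Subdivide every edge of $K$ once and choose an old vertex $r$ as the root. This gives $G\in\mathcal G$. Let $c$ be $1$ on the old vertices and $n+1$ on the new ones, and compute $P$.

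A subtree of $G$ containing $r$, with $i$ old and $j$ new vertices, contributes to the coefficient of $z^{i+(n+1)j}$, and this exponent determines $i$ and $j$. Each of its $i+j-1$ edges has exactly one new end. So $i=j+1$ if and only if all its new vertices have degree two in it, that is, if and only if it is the subdivision of a subtree of $K$. Hence for $0\leq j<n$ the coefficient of $z^{j+1+(n+1)j}$ is $(a-1)^{\rho(G)-2j}s_j(r)$, where $s_j(r)$ counts the $j$-edge subtrees of $K$ containing $r$. Repeating this for each $r$, we obtain the number of subtrees of $K$ as $\sum_{r,j}s_j(r)/(j+1)$.
\end{proof}

\section{Rooted Digraphs}\label{sec:digraphs}

Again we take the easy points first. Section~\ref{sec:tutte} covers $H_1$. The value $T(D;1,1)$ counts the trees directed away from $r$ with vertex set $R(E)$, so it is a determinant by the directed Matrix--Tree Theorem~\cite{Tutte48}. On the line $y=0$ there is a closed formula~\cite{GM01}, but for our purpose deletion and contraction, as in~\cite{GM89}, are enough.

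\begin{proposition}\label{prop:y=0}
For fixed rational $a$, the value $T(D;a,0)$ is computable in polynomial time for all rooted digraphs $D$.
\end{proposition}
\begin{proof}
Evaluate everything at $(a,0)$. An edge that enters $r$, or whose tail cannot be reached from $r$, never affects $R(A)$. Such an edge contributes a factor $1+(y-1)=0$, so that $T(D)=0$. If $D$ has no edges, then $T(D)=1$. In all other cases some edge $e$ goes from $r$ to a vertex $v\neq r$. Splitting the sum according to whether $e\in A$ gives
\[T(D)=T(D/e)+(a-1)^{\rho(D)-\rho(D\setminus e)}\,T(D\setminus e).\]
If another edge enters $v$, then it enters the root of $D/e$, and the first term vanishes. If not, but some edge leaves $v$, then its tail is unreachable in $D\setminus e$, and the second term vanishes. Otherwise $D/e$ and $D\setminus e$ differ only by an isolated vertex, and $T(D)=a\,T(D/e)$. In each case we make just one recursive call, on a digraph with fewer edges.
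\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:digraphs}]
Only hardness remains. If $G\in\mathcal G$, then $\overleftrightarrow{G}\in\mathcal D$. So for $b\neq0$, Lemma~\ref{lem:double} gives $\pi[\mathcal G,a,b]\propto_T\pi[\mathcal D,a,b]$, and Theorem~\ref{thm:graphs} applies.
\end{proof}

The proof shows that the hard points stay hard for digraphs that are also planar, bipartite and symmetric.

\section{Binary Greedoids}\label{sec:binary}

The easy points of Theorem~\ref{thm:binary} were settled in Section~\ref{sec:tutte}. For the hard points we use the case $\mathbb F=\mathrm{GF}(2)$ of the next theorem, which is proved in Appendix~\ref{sec:bases}.

\begin{theorem}[Vertigan]\label{thm:bases}
Fix a field $\mathbb F$. Given a $(0,1)$-matrix, it is $\#$P-complete to count the sets of columns that are bases of its column space over $\mathbb F$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
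For every rational $b$, computing $T(M;1,b)$ is $\#$P-hard for binary matrices $M$ with linearly independent rows. When $b\neq1$, this holds because the matrices in the proof of Proposition~\ref{prop:x=1} have independent rows. When $b=1$, it follows from Theorem~\ref{thm:bases}: discarding redundant rows does not change which sets of columns are bases, and afterwards $T(M;1,1)$ counts those sets. If $(a,b)\notin H_1$, then Lemma~\ref{lem:plus} gives
\[T(M;1,b)=\frac{T(M^+;a,b)-(a-1)b\,T(M;a,b)}{1-(a-1)(b-1)},\]
so $\pi[\mathcal B,a,b]$ is $\#$P-hard.
\end{proof}

\appendix
\section{Counting bases in a represented matroid}\label{sec:bases}

Vertigan did not publish a proof of Theorem~\ref{thm:bases}. Knapp and Noble~\cite{KN} wrote one out from his ideas, and Snook~\cite{Snook} had earlier treated matroids representable over a fixed infinite field or over fields of fixed characteristic. We keep Vertigan's choice of perfect matchings as the source problem, and our matrix represents the first matroid in the sequence used in~\cite{KN}. What we add is a choice of signs. The general device of cancelling unwanted configurations by negative weights goes back to Valiant~\cite{Valiant}.

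The problem is in $\#$P, by Gaussian elimination over the prime field. For hardness, let $K=(V,E)$ be a loopless graph without isolated vertices. Identify each member of $V\cup E$ with the corresponding unit vector of $\mathbb F^{V\cup E}$. For each edge $e=uv$ take the four columns
\[Q_e=\{e,\ e+u,\ e+v,\ e+u+v\}\]
and \emph{mark} one of them. Together the columns span $\mathbb F^{V\cup E}$. Let $\beta(z)\in\mathbb Z[z]$ be the polynomial in which the coefficient of $z^i$ counts the bases with $i$ marked columns. If each marked column is replaced by $k\geq1$ copies, the resulting $(0,1)$-matrix has $\beta(k)$ bases. Since $\deg\beta\leq|E|$, an oracle for counting bases lets us interpolate $\beta$ and so find $\beta(-1)$.

A basis $B$ meets every $Q_e$, since no other column is non-zero in row $e$. It does not contain $Q_e$, which is dependent. For $X\subseteq Q_e$ with $1\leq|X|\leq3$, let $L(X)$ be the span of the differences of members of $X$. This is a subspace of $\langle u,v\rangle$ of dimension $|X|-1$. Consider a set $B$ of columns that meets each $Q_e$ in such a subset. Subtracting one member of each $B\cap Q_e$ from the others, we see that $B$ is a basis if and only if $\mathbb F^V=\bigoplus_e L(B\cap Q_e)$.

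Give $X$ the sign $-1$ if it contains the marked column and $+1$ otherwise. Let $\sigma_e(L)$ be the sum of the signs of the sets $X$ with $L(X)=L$. Then
\begin{equation}\label{eq:signed}
\beta(-1)=\sum_{\bigoplus_e L_e=\mathbb F^V}\ \prod_{e\in E}\sigma_e(L_e).
\end{equation}
The marked column lies in one of the four singletons and in three of the four triples, so
\[\sigma_e(0)=2\qquad\text{and}\qquad\sigma_e(\langle u,v\rangle)=-2.\]

Now let $J$ be a simple graph with $n$ vertices, $m$ edges and $\perf(J)$ perfect matchings. By Theorem~\ref{thm:sources} it suffices to compute $\perf(J)$, and we may assume that $n$ is even and that no vertex is isolated.

\subsection{$\mathbb F$ has characteristic two}
Take $K=J$, with any marks. The four vectors of $Q_e$ sum to zero, so complementary pairs in $Q_e$ have the same difference. They also have opposite signs. Hence $\sigma_e$ vanishes on every one-dimensional subspace, and in a non-zero term of~\eqref{eq:signed} each $L_{uv}$ is either $0$ or $\langle u,v\rangle$. Such subspaces have direct sum $\mathbb F^V$ exactly when the edges of the second kind form a perfect matching. Thus
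\[\beta(-1)=2^{m-n/2}(-2)^{n/2}\perf(J).\]
This proves Theorem~\ref{thm:bases} in characteristic two, which is all that Theorem~\ref{thm:binary} needs.

\subsection{$\mathbb F$ does not have characteristic two}
Form $K$ by replacing each edge $uv$ of $J$ with parallel edges $e$ and $f$, and mark the columns $e$ and $f+u$. Complementary pairs still cancel on $\langle u\rangle$ and on $\langle v\rangle$. The two remaining pairs in each of $Q_e$ and $Q_f$ give
\[\sigma_e(\langle u+v\rangle)=\sigma_f(\langle u-v\rangle)=-1,\qquad
\sigma_e(\langle u-v\rangle)=\sigma_f(\langle u+v\rangle)=1.\]
Group the terms of~\eqref{eq:signed} by the subspaces $L=L_e\oplus L_f$, one for each edge of $J$. The sum of $\sigma_e(L_e)\sigma_f(L_f)$ over all such decompositions of $L$ is $4$ if $L=0$. It is $2\sigma_e(L)+2\sigma_f(L)=0$ if $\dim L=1$, and it is $-4-4+1+1=-6$ if $L=\langle u,v\rangle$. Once more only perfect matchings remain, and we obtain the identity of integers
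\[\beta(-1)=4^{m-n/2}(-6)^{n/2}\perf(J).\]
This completes the proof of Theorem~\ref{thm:bases}.\qed

\end{document}
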